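\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\norm}{Norm}
\DeclareMathOperator{\cent}{Cent}
\DeclareMathOperator{\stab}{Stab}
\newcommand\T{{\mathcal T}}
\newcommand\Gg{{\mathfrak G}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\PROJ{{\dashv}}
\newcommand\fib[2]{[\![#1,#2]\!]}
\newcommand\gen[1]{\langle#1\rangle}

\begin{document}
\title{Short Proofs for Automorphism Towers on Rooted Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
  L.~Bartholdi and S.~Sidki determined the automorphism towers of the
  layered groups of the binary tree, of the Gupta--Sidki group
  $\Gamma$, and of the Grigorchuk group $\Gg$. We give short proofs of
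  these three theorems, including the explicit generators of every
  term in the towers of $\Gamma$ and $\Gg$.

  A connectedness argument on one level of the tree controls the
  normalizers of both groups. The tower of $\Gg$, of height $\omega$,
  then follows from its first three steps by a doubling rule:
  $\aut^{2k}(\Gg)=\aut^k(\Gg)\wr C_2$ for $k\ge2$. The tower of
  $\Gamma$ stops at height $2$ because $\aut(\Gamma)$ is generated by
  the involutions of $\aut^2(\Gamma)$. The proofs use no machine
  computation and no prior knowledge of $\aut(\Gamma)$ or $\aut(\Gg)$.
\end{abstract}
\maketitle

\section{Introduction}
A group with trivial center is a normal subgroup of its automorphism
group, whose center is again trivial. One may therefore iterate, and
ask when and where the process comes to rest.
\begin{defn}
  The \emph{automorphism tower} of a centerless group $G$ starts at
  $\aut^0(G)=G$ and continues by $\aut^{i+1}(G)=\aut(\aut^i(G))$, with
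  unions at limit ordinals. Its \emph{height} is the first ordinal $i$
  for which $\aut^{i+1}(G)=\aut^i(G)$.
\end{defn}

Bartholdi and Sidki~\cite{BS} answered this question for several
subgroups of the isometry group $W$ of a regular rooted tree. Our
purpose is to give simpler proofs of their three principal theorems.

The first concerns the binary tree. Let $\sigma$ exchange its two
halves, and call $L\le W$ \emph{layered} if
$L=(L\times L)\gen\sigma$.\footnote{This is the meaning of the term in
  the abstract of~\cite{BS} and in its Section~4, where the theorem is
  proved. The formal definition there mentions only transitivity and
  the inclusion $L\times L\le L$.}
For groups $U\trianglelefteq S$, put
\[\Omega(S,U)=\{s\in S: s^2\in U\text{ and }[S,s]\le U\}.\]
\begin{thm}\label{thm:L}
  Let $L$ be a layered group on the binary tree, and let $N$ be its
  normalizer in $W$. For $i\le\omega$, the group $\aut^i(L)$ lies in
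  the smallest layered group containing $N$.

  Moreover, let $\cC$ be the smallest family of subgroups of $W$ that
  contains $L$ and $N$ and is closed under intersections, joins,
  $H\mapsto H\times H$, $H\mapsto\{(h,h):h\in H\}$, and $\Omega$. Then
  $\aut^i(L)\in\cC$ for every finite $i$.
\end{thm}
The family used in~\cite{BS} is also closed under normalizers in $N$.
We shall not need that operation.

\begin{thm}\label{thm:GS}
  The Gupta--Sidki $3$-group $\Gamma$ has height $2$. Its tower
  consists of $\{2,3\}$-groups, and $\aut^2(\Gamma)/\aut(\Gamma)$ is a
  direct sum of $\aleph_0$ copies of $\Z/3$.
\end{thm}

\begin{thm}\label{thm:Gg}
  The tower of the Grigorchuk group $\Gg$ has height $\omega$, and
  ends at the smallest layered group containing $\Gg$. It consists of
  $2$-groups, and for finite $i$ the quotient
  $\aut^{i+1}(\Gg)/\aut^i(\Gg)$ is a direct sum of $\aleph_0$ copies
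  of $\Z/2$.
\end{thm}
Generators for all the terms are given in Theorems~\ref{thm:GSfull}
and~\ref{thm:Ggfull}.

\section{The automorphism tower}
H.~Wielandt~\cite{Wi} proved that a finite centerless group has finite
height, and S.~Thomas~\cite{Th} proved that the height is defined for
every centerless group. An older criterion of W.~Burnside~\cite{Bu}
says that the tower of $G$ stops at $\aut(G)$ as soon as $G$ is
characteristic in $\aut(G)$.

For groups acting on rooted trees, the first step of the tower was
computed by Sidki~\cite{Si} for $\Gamma$ and by R.~Grigorchuk and
Sidki~\cite{GrS} for $\Gg$. Related results are C.~R\"over's
determination of the commensurator of $\Gg$~\cite{Ro} and
J.~M.~Petschick's work on automorphisms of multi-GGS groups~\cite{Pe}.
For the full towers, we know of no proofs other than those
of~\cite{BS}. Our references to that paper are to its arXiv version.

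The argument of~\cite{BS} for $\Gg$ confines the tower by means of a
norm on homomorphisms and a computer calculation in a finite quotient.
It identifies the terms through commutator estimates for a rank
function on an infinite generating set. The argument for $\Gamma$
takes the main theorem of~\cite{Si} as input, and makes two successive
normalizer computations.

Here Proposition~\ref{prop:key} confines both towers at once, without
any length function. It also shows that the tower of $\Gg$ does not
grow after $\omega$. The commutator estimates are replaced by the
recursion~\eqref{eq:double}, and the second normalizer computation for
$\Gamma$ by Burnside's criterion. The results of~\cite{Si}
and~\cite{GrS} on automorphisms are recovered along the way. Apart
from the basic properties of $\Gamma$ and $\Gg$, recalled where these
groups are defined, we quote only the general theorem of Y.~Lavreniuk
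and V.~Nekrashevych~\cite{LN} that turns automorphisms into
isometries. It is the starting point of~\cite{BS} as well.

Several ingredients are borrowed, though proved again below. The
formula~\eqref{eq:norm} and the generators of the higher terms come
from~\cite{BS}, and the use of iterated squares in
Lemma~\ref{lem:sat} comes from~\cite{LN,BS}. The reduction in
Lemma~\ref{lem:reduce} follows the method of~\cite{Si,BS}.
Lemma~\ref{lem:norm} rests on Goursat's description of subdirect
products. The contraction in Lemma~\ref{lem:spinal}, and the device of
travelling along edges with trivial states in
Proposition~\ref{prop:key}, are familiar from the theory of bounded
automata; see~\cite{Ne}.

\subsection{Structure of the paper}
Section~\ref{sec:trees} contains the general facts on tree isometries.
Sections~\ref{sec:layer}, \ref{sec:gs} and~\ref{sec:grig} prove
Theorems~\ref{thm:L}, \ref{thm:GS} and~\ref{thm:Gg} respectively. They
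are independent of one another, except that Section~\ref{sec:grig}
uses Lemma~\ref{lem:norm}.

\subsection{Notation}
Groups act on the right, $g^h=h^{-1}gh$, and $[g,h]=g^{-1}g^h$. The
normalizer of $H$ in $W$ is $\norm(H)$. For $U\trianglelefteq S\le W$,
we let $\cent(S/U)$ be the group of those elements of
$\norm(S)\cap\norm(U)$ that act trivially on $S/U$. In particular
$\cent(S/S)=\norm(S)$.

\section{Groups acting on trees}\label{sec:trees}
Let $\ell\in\{2,3\}$ and $X=\Z/\ell$. The vertices of the tree $\T$
are the finite words over $X$, and $W$ is its isometry group. The
\emph{state} $g@v\in W$ of $g\in W$ at the vertex $v$ is defined by
$(vw)^g=v^gw^{g@v}$. The isometry $v*g$ acts as $g$ below $v$ and
trivially elsewhere. We have $(gh)@v=(g@v)(h@v^g)$, whence
\begin{equation}\label{eq:conj}
  g^\alpha@v^\alpha=(\alpha@v)^{-1}(g@v)(\alpha@v^g),\qquad
  (v*g)^\alpha=v^\alpha*g^{\alpha@v}.
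\end{equation}
We write $\stab_H(v)$ for the stabilizer of a vertex and $\stab_H(X^n)$
for the pointwise stabilizer of a level. An element of $\stab_W(X)$ is
written as the tuple of its first-level states, and
$\Delta g=(g,\dots,g)$. The isometry $\sigma$ adds $1$ to the first
letter of a word. Let $C$ be the group of isometries all of whose
states act on $X$ as powers of $\sigma$; thus $C=W$ when $\ell=2$.

A group $H\le W$ is \emph{level-transitive} if it is transitive on
every $X^n$. It is \emph{weakly branch} if, in addition,
$H\cap(v*W)\ne1$ for all $v$. It is \emph{recurrent} if it contains
the states of its elements, is transitive on $X$, and satisfies
$\stab_H(y)@y=H$ for $y\in X$. By induction, a recurrent group is
level-transitive and satisfies $\stab_H(v)@v=H$ for every vertex $v$.

\begin{lem}\label{lem:states}
  If $H$ is recurrent, then $\norm(H)$ contains the states of its
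  elements.
\end{lem}
\begin{proof}
  For $\alpha\in\norm(H)$ we have
  $\stab_H(v)^\alpha=\stab_H(v^\alpha)$. Taking states at $v^\alpha$
  gives $H^{\alpha@v}=H$.
\end{proof}

\subsection{Automorphisms and isometries}
\begin{thm}[{\cite[Theorem~7.5]{LN}}]\label{thm:LN}
  Let $H\le W$ be weakly branch. Suppose that, for every $n$, some
  characteristic subgroup of $H$ fixes $X^n$ pointwise and is
  level-transitive on the subtree below each vertex of $X^n$. Then
  conjugation gives an isomorphism $\norm(H)\to\aut(H)$.
\end{thm}

Let $\Phi(H)$ be the subgroup generated by the commutators and
$\ell$th powers in $H$.
\begin{lem}\label{lem:sat}
  Let $H$ be weakly branch, and let $J\le H_0\le H\cap C$ with $H_0$
  characteristic in $H$. If $J$ is transitive on $X$ and
  $\Phi(J)@y\ge J$ for all $y\in X$, then $\aut(H)=\norm(H)$.
\end{lem}
\begin{proof}
  The group $\Phi^n(H_0)$ is characteristic in $H$. It fixes $X^n$,
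  since the quotients $\stab_C(X^k)/\stab_C(X^{k+1})$ are elementary
  abelian $\ell$-groups. By induction $\Phi^n(J)@v\ge J$ for all
  $v\in X^n$. This shows first that $J$ is level-transitive, and then
  that Theorem~\ref{thm:LN} applies.
\end{proof}

\subsection{Confining the tower}
In this subsection $G=\gen{A,B}$, where $A=\gen\sigma$ and $B$ is a
finite subgroup of $\stab_W(X)$ such that, for some letter $e$,
\begin{equation}\label{eq:spinal}
  B@e=B,\qquad B@y=A\quad\text{for all }y\ne e.
\end{equation}
An element of $B$ can have non-trivial states only at the vertices
$e^k$ and $e^ky$, and it fixes all of these. Therefore
\begin{equation}\label{eq:moved}
  s@v=1\quad\text{whenever }s\in A\cup B\text{ and }v^s\ne v.
\end{equation}
Put $G_*=\gen{v*G:v\in\T}$. Then $G_*=(G_*\times\dots\times G_*)A$,
and $G_*$ is the smallest group with this property that contains $G$.

\begin{lem}\label{lem:spinal}
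  \begin{enumerate}
  \item The group $G$ is recurrent.
  \item If $g\in G_*$, then $g@v\in A\cup B$ for all long enough $v$.
  \item If $G\le H\le G_*$, then $\norm(H)\le\norm(G_*)$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The states of the generators lie in $A\cup B$. At any given
  letter, the $A$-conjugates of $B$ supply both $A$ and $B$ as states.

  (2) A product of two elements of $A\cup B$ has its first-level
  states in $A\cup B$. So the isometries with the stated property form
  a group, and this group contains every $v*A$ and $v*B$.

  (3) Let $\alpha\in\norm(H)$, $g\in G$ and $v\in\T$. Choose
  $h\in\stab_G(v)$ with $h@v=g$. Then $g^{\alpha@v}$ is a state of
  $h^\alpha\in G_*$, so $(v*g)^\alpha\in G_*$ by~\eqref{eq:conj}. The
  same holds for $\alpha^{-1}$.
\end{proof}

\begin{prop}\label{prop:key}
  Let $G\le H\le G_*$ and $\alpha\in\norm(H)$. Then there are a level
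  $n$ and an isometry $\tau\in\norm(A)\cap\norm(B)$ such that
  $\alpha@w\in\tau G_*$ for all $w\in X^n$.
\end{prop}
\begin{proof}
  By Lemma~\ref{lem:spinal}, $\alpha$ normalizes $G_*$. Choose $m$
  such that the elements of the finite set
  $S=\alpha(A\cup B)\alpha^{-1}$ have all their level-$m$ states in
  $A\cup B$. Then choose $n>m$ such that the elements of the groups
  $(u*B)^\alpha$, for $u\in X^m$, have all their level-$n$ states in
  $A\cup B$. Set
  \[\Sigma=\{ue^{n-m-1}y:u\in X^m,\ y\ne e\},\qquad
    Y=\{v\in X^n:\alpha@v\in\norm(B)\}.\]

  The group $u*B$ fixes $v=ue^{n-m-1}y\in\Sigma$, and its states there
  form $A$. Hence $A^{\alpha@v}\subseteq A\cup B$ by~\eqref{eq:conj}.
  The non-trivial elements of $A$ move the first level and those of
  $B$ do not, so $\alpha@v$ normalizes $A$ for every $v\in\Sigma$. The
  same argument at the vertex $e^n$, where the states of $e^m*B$ form
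  $B$, shows that $e^n\in Y$.

  We claim that $Y$ meets $\Sigma$. Suppose not, and let $v\in Y$ and
  $g\in S$ with $v^g\ne v$. Since $v\notin\Sigma$, the choice of $m$
  gives $g@v\in B$. Since $g^\alpha\in A\cup B$ moves $v^\alpha$,
  equations~\eqref{eq:conj} and~\eqref{eq:moved} give
  \[\alpha@v^g=(g@v)^{-1}(\alpha@v)\in\norm(B).\]
  Thus the non-empty set $Y$ is invariant under
  $\gen S=\alpha G\alpha^{-1}$, which is transitive on $X^n$. So
  $Y=X^n$, a contradiction.

  Take $v\in Y\cap\Sigma$ and $\tau=\alpha@v$. Given $w\in X^n$, some
  product $f$ of elements $u*\sigma$ with $|u|<n$ sends $v$ to $w$,
  and $f@v=1$. Then $\tau^{-1}(\alpha@w)$ is a state of
  $f^\alpha\in G_*$, and so lies in $G_*$.
\end{proof}

\section{Layered groups}\label{sec:layer}
In this section the tree is binary. For $U\trianglelefteq S\le W$ and
an automorphism $\theta$ of $S/U$ with $\theta^2=1$, define the group
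\[\fib US_\theta=\{(g,h)\sigma^\epsilon:\ g,h\in S,\ hU=\theta(gU),\
  \epsilon\in\{0,1\}\}.\]
We omit $\theta$ when it is the identity. Thus $\fib US$ is generated
by $U\times U$, $\Delta S$ and $\sigma$. Inclusions and intersections
of the groups $\fib US$ are computed entry by entry.

\begin{lem}\label{lem:norm}
  The isometry $(\alpha,\beta)\sigma^\epsilon$ normalizes
  $\fib US_\theta$ if and only if
  \begin{enumerate}
  \item $\alpha$ normalizes $U$ and $S$;
  \item $s=\alpha^{-1}\beta$ lies in $S$, and $\theta(sU)=s^{-1}U$;
  \item $\theta(g^\alpha)=\theta(g)^\beta$ for all $g\in S/U$.
  \end{enumerate}
  In particular,
  \begin{equation}\label{eq:norm}
    \norm\fib US=\fib{\Omega(S,U)}{\ \norm(U)\cap\norm(S)}.
  \end{equation}
\end{lem}
\begin{proof}
  The group contains $\sigma$, so we may assume $\epsilon=0$. Its
  first-level stabilizer projects onto $S$ in each coordinate, meets
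  each factor in $U$, and is the graph of $\theta$ modulo $U\times U$.
  This stabilizer is therefore normalized by $(\alpha,\beta)$ exactly
  when $\alpha$ and $\beta$ normalize $U$ and $S$ and satisfy~(3).
  Next, $\sigma^{(\alpha,\beta)}=(s,s^{-1})\sigma$ lies in the group
  exactly when (2) holds. Finally, (1) and (2) imply that $\beta$
  normalizes $U$ and $S$.

  For $\theta=1$, conditions (2) and (3) say that $s\in\Omega(S,U)$.
\end{proof}

\begin{lem}\label{lem:cent}
  Suppose that $H=\fib VT$ is normal in $G=\fib US$. Then
  $V\le U\le T$ are normal in $S$, and
  \begin{align*}
    \cent(G/H)&=\fib{T\cap\Omega(S,V)}{\ \cent(S/T)\cap\cent(U/V)},\\
    \Omega(G,H)&=\fib{U\cap\Omega(S,V)}{\ \Omega(S,T)\cap\cent(U/V)}.
  \end{align*}
\end{lem}
\begin{proof}
  The first assertion follows from $H\le G\le\norm(H)$
  and~\eqref{eq:norm}. Since $\sigma\in H$, it suffices to test
  elements $g=(\alpha,\alpha s)$. By~\eqref{eq:norm}, such a $g$
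  normalizes $G$ and $H$ exactly when $\alpha$ normalizes $U,S,V,T$
  and $s\in\Omega(S,U)\cap\Omega(T,V)$. Assume this. Then
  $[\sigma,g]\in H$, and for the remaining generators of $G$ we have
  \[[(u,1),g]=([u,\alpha],1),\qquad
    [\Delta t,g]=(t^{-1}t^\alpha,t^{-1}t^{\alpha s})
    \qquad(u\in U,\ t\in S).\]
  The former all lie in $H$ exactly when $\alpha\in\cent(U/V)$. The
  latter all do exactly when $\alpha\in\cent(S/T)$ and $s$ is central
  in $S/V$. Together, the conditions on $s$ amount to
  $s\in T\cap\Omega(S,V)$, which proves the first formula.

  An element $g$ satisfying these conditions lies in $G$ exactly when
  $\alpha\in S$ and $s\in U$. In that case
  $(\alpha s)^2\equiv\alpha^2$ modulo $V$, so $g^2\in H$ exactly when
  $\alpha^2\in T$.
\end{proof}

\begin{rem}
  The formula for $\Omega(G,H)$ in~\cite[Section~4]{BS} omits the term
  $\cent(U/V)$. It is needed in general: take $S$ dihedral of order
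  $8$, $U=T$ a Klein subgroup, and $V=1$.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:L}]
  The group $L$ contains every $v*\sigma$, so it is weakly branch.
  Since $((g,1)\sigma)^2=\Delta g$, Lemma~\ref{lem:sat} applies with
  $J=L$ to every group $H=H_0$ containing $L$. The tower is thus
  obtained by taking successive normalizers in $W$.

  By~\eqref{eq:norm} we have $N=\fib LN=L\,\Delta N$. Hence $\Delta$
  induces an automorphism of $N/L$. Let $\cA_0$ consist of the groups
  $H$ with $L\le H\le N$ and $H/L$ characteristic in $N/L$. Each of
  them satisfies $H=L\,\Delta H=\fib LH$. Put
  \[\cA_{n+1}=\{\fib US:\ U\in\cA_n\cap\cC,\ S\in\cA_n,\
    U\trianglelefteq S\},\qquad\cA=\bigcup_n\cA_n.\]
  By induction, the families $\cA_n$ increase and are closed under
  intersection. Their members contain $L$, and lie in every layered
  group containing $N$. It therefore suffices to prove that
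  $\aut^i(L)\in\cA\cap\cC$ for finite $i$. We establish two claims,
  each by induction on $n$.

  \emph{(a) If $H\in\cA_n$, then $H\cap N\in\cA_0$; and $H\in\cC$ if
    and only if $H\cap N\in\cC$.} This is clear for $n=0$. For
  $H=\fib US\in\cA_{n+1}$ we have
  \[H\cap N=\fib L{S\cap N}=S\cap N\in\cA_0.\]
  If this group is in $\cC$, then so is $S$, and hence so is
  $H=\gen{L,U\times U,\Delta S}$. The converse is trivial. The
  argument also shows that both entries of a member of
  $\cA_{n+1}\cap\cC$ lie in $\cA_n\cap\cC$.

  \emph{(b) If $H\trianglelefteq G$ both lie in $\cA_n\cap\cC$, then
    $\Omega(G,H)$ and $\cent(G/H)$ lie in $\cA$.} For $n=0$ we have
  $\Omega(G,H)\in\cA_0$, and Lemma~\ref{lem:cent} with $U=V=L$ gives
  \[\cent(G/H)=\fib{H\cap\Omega(G,L)}{\ \cent(G/H)\cap N}\in\cA_1.\]
  For the inductive step, write $G=\fib US$ and $H=\fib VT$ with all
  four entries in $\cA_{n-1}\cap\cC$. In both formulas of
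  Lemma~\ref{lem:cent}, the first entry then lies in $\cA\cap\cC$ and
  the second in $\cA$.

  Now let $H\in\cA\cap\cC$. By (b), $\norm(H)=\cent(H/H)$ lies in
  $\cA$. If $H$ is a term of the tower, then $\norm(H)\cap N=N$, so
  $\norm(H)\in\cC$ by (a). Induction from $H=L$ completes the proof.
\end{proof}

\section{The Gupta--Sidki group acting on the ternary tree}\label{sec:gs}
Let $X=\{0,1,2\}$, $x=\sigma$ and $\gamma=(\gamma,x,x^{-1})$. Thus
$\gamma$ adds the first non-zero letter of a word to the letter that
follows it. The group $\Gamma=\gen{x,\gamma}$
satisfies~\eqref{eq:spinal} with $B=\gen\gamma$ and $e=0$. We write
$H^3$ for $H\times H\times H\le\stab_W(X)$. The standard facts we
need~\cite{GuS,Si} are that $\Gamma$ is an infinite $3$-group, that
$\Gamma/\Gamma'\cong\Z/3\times\Z/3$, and that $(\Gamma')^3\le\Gamma'$.
In particular $\Gamma$ is weakly branch.

The isometry $x_n=\Delta^nx$ adds $1$ to the letter in position $n+1$.
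The $x_n$ with $n\ge0$ form a basis of an elementary abelian $3$-group
$E$. Put $\nabla w=(1,w,w^{-1})$ for $w\in E$, and
\[U=\Delta E=\gen{x_n:n\ge1},\qquad T=\gen{\nabla x_n:n\text{ odd}}.\]
Let $\tau_1$ negate all the letters of a word, $\tau_2$ those in even
positions, and $\tau_3$ those in odd positions. Then
$V=\{1,\tau_1,\tau_2,\tau_3\}$ is a Klein group which contains the
states of its elements, and $\tau_2=\Delta\tau_3$.

The following statement contains Theorem~\ref{thm:GS}.
\begin{thm}\label{thm:GSfull}
  We have
  \[\aut(\Gamma)=(\Gamma\rtimes U)\rtimes V,\qquad
    \aut^3(\Gamma)=\aut^2(\Gamma)=\aut(\Gamma)\rtimes T,\]
  and $T$ commutes with $U$ and $V$.
\end{thm}

\subsection{The candidate for $\aut(\Gamma)$}
For $n\ge1$ we have $[\gamma,x_n]=([\gamma,x_{n-1}],1,1)$, which lies
in $\Gamma'$ by induction. So $E$ normalizes $\Gamma$, and the group
$P=\Gamma E=\Gamma U$ is abelian modulo $\Gamma'$. The first-level
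states of an element of $P$ lie in $P$ and are congruent to one
another modulo $\Gamma$.

From the action on words, $\tau_1$ commutes with $\gamma$ and inverts
every $x_n$. Likewise $\tau_3$ inverts $\gamma$, inverts $x_n$ for $n$
even, and commutes with $x_n$ for $n$ odd. Hence $Q=PV$ is a subgroup
of $\norm(\Gamma)$, and inspection of its generators shows that it is
recurrent. We have $P\le\Gamma_*\le C$ and $V\cap C=1$, so
$Q\cap C=P$.

Each $g\in\{\gamma,x_0,x_1,\dots\}$ has order $3$ and is inverted by
some $\tau\in V$, so that $g=[g,\tau]=(g\tau)\tau$. Consequently
\emph{$Q'=P$, and $Q$ is generated by involutions}.

The group $\Phi(\Gamma)=\Gamma'$ contains
$[\gamma,x]=(\gamma^{-1}x^{-1},x^{-1}\gamma,x^{-1})$ and its cyclic
shifts, so $\Gamma'@y=\Gamma$ for all $y\in X$. Lemma~\ref{lem:sat},
with $J=\Gamma$ and $H_0=\Gamma$ or $P$, gives
\[\aut(\Gamma)=\norm(\Gamma),\qquad\aut(Q)=\norm(Q).\]
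In particular, an isometry normalizing $\gen x$ and $\gen\gamma$ is
determined by its effect on $x$ and $\gamma$. All four possible
effects occur in $V$, so
\begin{equation}\label{eq:V}
  \norm\gen x\cap\norm\gen\gamma=V.
\end{equation}

\begin{lem}\label{lem:E}
  We have $P^3=E^3\stab_\Gamma(X)$, $E^3\cap\Gamma=1$ and
  $E^3\cap Q=U$.
\end{lem}
\begin{proof}
  The group $\stab_\Gamma(X)$ contains $(\Gamma')^3$ and is generated
  by
  \[\gamma_0=(\gamma,x,x^{-1}),\quad\gamma_1=(x^{-1},\gamma,x),\quad
    \gamma_2=(x,x^{-1},\gamma).\]
  This gives the first equality, since $P/\Gamma'$ is abelian and
  generated by $\gamma$ and $E$.

  The state of $\gamma_0^{k_0}\gamma_1^{k_1}\gamma_2^{k_2}$ at $y$ is
  $\gamma^{k_y}$ modulo $\Gamma'\gen x$. Therefore
  $\gen x^3\cap\Gamma=\gen x^3\cap(\Gamma')^3=1$, and in particular
  $x_1\notin\Gamma$. If $x_0^{k_0}\cdots x_n^{k_n}\in\Gamma$ with
  $n\ge1$, then its level-$(n-1)$ state $x^{k_{n-1}}x_1^{k_n}$ lies in
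  $\Gamma$, so $k_n\equiv0$ modulo $3$. Thus $E\cap\Gamma=\gen x$, and
  $E^3\cap\Gamma=\gen x^3\cap\Gamma=1$. Finally
  $E^3\cap Q=E^3\cap\Gamma U=U$.
\end{proof}

For $\alpha\in W$ write $\alpha_y=\alpha@y$. By~\eqref{eq:conj}, the
first-level states of $x^\alpha$ are the $\alpha_y^{-1}\alpha_{y+1}$,
and those of $\gamma^\alpha$ are $\gamma^{\alpha_0}$, $x^{\alpha_1}$
and $(x^{-1})^{\alpha_2}$. In particular,
\begin{equation}\label{eq:nabla}
  x^{\nabla w}=(\Delta w)x\qquad(w\in E).
\end{equation}

\begin{lem}\label{lem:reduce}
  If $\Gamma^\alpha\le P$ and all $\alpha_y$ lie in $Q$, then
  $\alpha\in(\nabla w)Q$ for some $w\in E$.
\end{lem}
\begin{proof}
  We may multiply $\alpha$ on the right by elements of $Q$. Using
  $\gen{x,\tau_1}$, we arrange that $\alpha$ fixes $X$. Since
  $x^\alpha\in P$, the $\alpha_y$ lie in a single coset $P\tau$ with
  $\tau\in V$. Using $\tau_2=\Delta\tau_3$, we arrange that
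  $\tau\in\{1,\tau_1\}$.

  If $\tau=\tau_1$, then
  $\gamma^\alpha\equiv(\gamma,x^{-1},x)=\gamma\,\nabla x$ modulo
  $(\Gamma')^3$. This gives $\nabla x\in E^3\cap Q=U$, which is false.
  So $\alpha\in P^3$. Using $\stab_\Gamma(X)$ and $U$, we reach
  $\alpha=(1,w,w')\in E^3$. Now
  $x^\alpha x^{-1}=(w,w^{-1}w',(w')^{-1})$ lies in $E^3\cap Q=U$, so
  $w'=w^{-1}$.
\end{proof}

\subsection{The tower}
\begin{proof}[Proof of Theorem~\ref{thm:GSfull}]
  Both $\norm(\Gamma)$ and $\norm(Q)$ contain the states of their
  elements, by Lemma~\ref{lem:states}. Moreover $\norm(Q)\le\norm(P)$
  and $\Gamma\le P\le\Gamma_*$. By Proposition~\ref{prop:key},
  equation~\eqref{eq:V} and Lemma~\ref{lem:spinal}(2), an element of
  either normalizer has all its sufficiently deep states in
  $V\Gamma\le Q$. We can therefore argue by induction towards the
  root: to show that one of these normalizers lies in a group
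  $K\ge Q$, it suffices to treat its elements $\alpha$ with all
  $\alpha_y\in K$.

  \emph{First step.} Let $\alpha\in\norm(\Gamma)$ with all
  $\alpha_y\in Q$. By Lemma~\ref{lem:reduce}, $\alpha\in(\nabla w)Q$.
  Then $\nabla w$ normalizes $\Gamma$, so~\eqref{eq:nabla} gives
  $\Delta w\in E^3\cap\Gamma=1$. Hence $\aut(\Gamma)=Q$. The
  extensions split, since $U\cap\Gamma=1$ and $V\cap P=1$.

  \emph{Second step.} Every $\nabla w$ commutes with $\gamma$, $U$ and
  $\tau_1$, and conjugates $x$ into $Q$ by~\eqref{eq:nabla}. The
  commutator $[\nabla w,\tau_2]=\nabla(w^{-1}w^{\tau_3})$ lies in $Q$
  only if it is trivial, because $\nabla E\cap Q=\nabla E\cap U=1$. So
  $\nabla w$ normalizes $Q$ exactly when $w^{\tau_3}=w$, that is, when
  $\nabla w\in T$. We also see that $T$ commutes with $U$ and $V$, and
  that $T\cap Q=1$.

  Let $\alpha\in\norm(Q)$ with all $\alpha_y\in TQ$. As $T$ commutes
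  with $\gamma$, we have $\gamma^{\alpha_0}\in\Gamma$. The first-level
  states of $\gamma^\alpha\in P$ are congruent modulo $\Gamma$, so
  $x^{\alpha_1}\in\Gamma$ too. Writing $\alpha_1\in(\nabla w)Q$, we
  get $\Delta w\in\Gamma$ from~\eqref{eq:nabla}, so $w=1$ and
  $\alpha_1\in Q$. Since $\alpha_y^{-1}\alpha_{y+1}\in P$, all the
  $\alpha_y$ lie in $Q$. Lemma~\ref{lem:reduce} and the previous
  paragraph now give $\alpha\in TQ$. Hence
  $\aut^2(\Gamma)=Q\rtimes T$.

  \emph{Third step.} The group $Q$ is generated by involutions, and
  $\aut(Q)/Q\cong T$ has none. So $Q$ is characteristic in $\aut(Q)$,
  and Burnside's argument applies. An automorphism $\phi$ of
  $\aut(Q)$, once composed with a suitable inner one, fixes $Q$
  pointwise. Then each $g\in\aut(Q)$ acts on $Q$ as $g^\phi$ does, so
  $\phi=1$. Hence $\aut^3(\Gamma)=\aut^2(\Gamma)$.
\end{proof}

\section{The first Grigorchuk group}\label{sec:grig}
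Let $X=\{0,1\}$, and let $\Gg$ be generated by
\[a=\sigma,\qquad b=(a,c),\qquad c=(a,d),\qquad d=(1,b).\]
The standard facts we need~\cite{Gr,BGS} are that $B=\{1,b,c,d\}$ is a
Klein group and that $\Gg$ is a weakly branch $2$-group.
Condition~\eqref{eq:spinal} holds with $e=1$.

Write $\PROJ g=(1,g)$, and put $p=\PROJ(adad)$, $q=\PROJ(ad)$ and
$r=\PROJ a$. Define the countably infinite sets
\begin{gather*}
  \Lambda_1=\{\Delta^np:n\ge0\},\qquad
  \Lambda_2=\{q\}\cup\PROJ\Lambda_1,\qquad
  \Lambda_3=\{r\}\cup\Delta\Lambda_2,\\
  \Lambda_{2k}=\PROJ\Lambda_k,\qquad
  \Lambda_{2k+1}=\Delta\Lambda_{k+1}\qquad(k\ge2).
\end{gather*}
In the terminology of~\cite{BS}, $\Lambda_i$ is the set of elements of
rank $i$.

\begin{thm}\label{thm:Ggfull}
  Let $N_i=\aut^i(\Gg)$. For finite $i\ge1$, the quotient
  $N_i/N_{i-1}$ is an elementary abelian $2$-group with basis
  $\Lambda_i$. For $k\ge2$,
  \begin{equation}\label{eq:double}
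    N_{2k-1}=\fib{N_{k-1}}{N_k},\qquad
    N_{2k}=\fib{N_k}{N_k}=N_k\wr C_2.
  \end{equation}
  For every ordinal $i\ge\omega$ we have $N_i=\Gg_*$.
\end{thm}
This implies Theorem~\ref{thm:Gg}, since each element of $\Gg_*$ lies
in a $2$-group $\Gg\wr C_2\wr\dots\wr C_2$. It also shows that
$v*\Gg\le N_{3\cdot2^{n-1}}$ for $v\in X^n$ and $n\ge1$.

\subsection{A dihedral quotient}
The group $J=\gen{ac,ad}$ contains $b$, and $\Phi(J)$ contains
$(ad)^2=(b,b)$ and $(ac)^2=(da,ad)$. So Lemma~\ref{lem:sat} applies to
every group containing $\Gg$, and $N_{i+1}=\norm(N_i)$ for all
ordinals $i$.

The signs of $b,c,d$ as permutations of $X^2$ are $-,-,+$, and as
permutations of $X^3$ they are $-,+,-$. These three elements are thus
pairwise non-conjugate in $W$. An isometry normalizing $\gen a$ and
$B$ must therefore centralize $\Gg$, and so is trivial.
Proposition~\ref{prop:key} yields
\begin{equation}\label{eq:confined}
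  \norm(H)\le\Gg_*\qquad\text{whenever }\Gg\le H\le\Gg_*.
\end{equation}
In particular the whole tower lies in $\Gg_*$.

The group $D=\gen{a,d}$ is dihedral of order $8$, with center
$Z=\gen{(ad)^2}$. Let $\theta$ be its automorphism exchanging $a$ and
$d$; it inverts $ad$. Let $\lambda(g)$ be the sign of $g$ on $X^3$.
The homomorphism
\[\pi:W\to C_2\wr C_2,\qquad
  (g,h)\sigma^\epsilon\mapsto(\lambda(g),\lambda(h))\sigma^\epsilon,\]
kills $b$ and is an isomorphism on $D$. We regard it as a retraction
$W\to D$, so that $\pi(b)=1$ and $\pi(c)=d$. Since $\Gg=\gen{b,D}$,
the group $M=\Gg\cap\ker\pi$ is the normal closure of $b$ in $\Gg$.
Identifying $\Gg/M$ with $D$, we obtain the classical description
\begin{equation}\label{eq:G}
  \Gg=\fib M\Gg_\theta.
\end{equation}
Indeed, the four generators lie in the right-hand side. Conversely,
$\stab_\Gg(X)$ projects onto $\Gg$ in each coordinate and contains
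$d=(1,b)$, hence also $1\times M$.

\subsection{The first three steps}
Put $R=\Gg\cap\pi^{-1}(Z)=MZ$ and $O=N_1/\Gg$. The map
$\alpha\mapsto(\pi(\alpha)Z,\alpha\Gg)$ identifies $N_1/R$ with
$D/Z\times O$. We let $\theta$ act on this product through its first
factor.

\begin{lem}\label{lem:N1}
  We have $N_1=\fib R{N_1}_\theta$, and $O$ is an elementary abelian
  $2$-group with basis $\Lambda_1$.
\end{lem}
\begin{proof}
  Apply Lemma~\ref{lem:norm} to~\eqref{eq:G}. Every $\alpha\in N_1$
  normalizes $M$, and acts on $\Gg/M=D$ as conjugation by
  $\pi(\alpha)$. So condition~(3) says that
  $\pi(\beta)\equiv\theta(\pi(\alpha))$ modulo $Z$. This forces
  $\pi(\alpha^{-1}\beta)$ into $\gen{ad}$, which $\theta$ inverts, so
  condition~(2) reduces to $\alpha\Gg=\beta\Gg$. The first assertion
  follows.

  The rule $(\alpha,\beta)\sigma^\epsilon\mapsto\alpha$ thus induces
  an endomorphism $\phi$ of $O$. A class in its kernel has a
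  representative $(1,\beta)$, with $\beta\in R=MZ$. By~\eqref{eq:G},
  the kernel is therefore $\gen p$, of order $2$.

  Every class in $O$ has a representative $\alpha$ with
  $\pi(\alpha)\in Z$, unique modulo $R$. We have $\Delta\alpha\in N_1$
  and $\Delta R\le\Gg$, so $\alpha\mapsto\Delta\alpha$ induces an
  endomorphism $\psi$ of $O$ with $\phi\circ\psi=1$. A normal subgroup
  of order $2$ is central, so $O=\gen p\times\psi(O)$. Iterating,
  \[O=\gen p\times\gen{\psi(p)}\times\dots\times\gen{\psi^{n-1}(p)}
    \times\psi^n(O),\]
  and the first $n$ factors make up $\ker\phi^n$. As $N_1\le\Gg_*$,
  the deep states of any element of $N_1$ lie in $\Gg$, so
  $O=\bigcup_n\ker\phi^n$. Finally $\Delta^np=(\Delta^nq)^2$ is a
  square, so its image under $\pi$ lies in $Z$. Hence $\Delta^np$
  represents $\psi^n(p)$ for all $n$.
\end{proof}

It follows that $N_1/R$ is an elementary abelian $2$-group. The fixed
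subgroup of $\theta$ in it is $K/R$, where
$K=N_1\cap\pi^{-1}\gen{ad}$. This subgroup has index $2$ and basis
$\{ad\}\cup\Lambda_1$.

\begin{lem}\label{lem:N2}
  We have $N_2=\fib K{N_1}$, and $N_2/N_1$ is an elementary abelian
  $2$-group with basis $\Lambda_2$.
\end{lem}
\begin{proof}
  By Lemmas~\ref{lem:norm} and~\ref{lem:N1}, the isometry
  $(\alpha,\beta)\sigma^\epsilon$ lies in $N_2$ exactly when
  $\alpha^{-1}\beta\in K$ and
  \begin{equation}\label{eq:commutes}
    \alpha\text{ normalizes $R$ and $N_1$, and commutes with $\theta$
      on }N_1/R.
  \end{equation}
  All elements of $N_1$ satisfy~\eqref{eq:commutes}. It thus remains
  to show that the first-level states of an element $g\in N_2$ lie in
  $N_1$.

  The group $N_1$ is recurrent by Lemma~\ref{lem:N1}, so all states of
  $g$ lie in $N_2$. Hence every state $\alpha=g@v$ with $|v|\ge1$
  satisfies~\eqref{eq:commutes}. We prove that $\alpha\in N_1$ by
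  descending induction on $|v|$. For long $v$ this holds because
  $g\in\Gg_*$. Suppose then that the first-level states of $\alpha$
  lie in $N_1$. They normalize $M$, so
  \[d^\alpha=(1,b)^\alpha\in M\times M\le\Gg,\qquad
    a^\alpha R=\theta(d^\alpha R)\subseteq\Gg.\]
  So $\alpha$ maps the finite group $\Gg/R=\gen{aR,dR}$ into itself,
  hence onto itself, and $\alpha\in N_1$.

  For the quotient, send $(\alpha,\beta)\sigma^\epsilon\in N_2$ to
  $\theta(\alpha R)\cdot\beta R\in K/R$. This expression is symmetric
  in $\alpha$ and $\beta$, so it defines a homomorphism. Its kernel is
  $N_1$, and it sends $\PROJ s$ to $sR$ for all $s\in K$.
\end{proof}

\begin{lem}\label{lem:N3}
  We have $N_3=\fib{N_1}{N_2}$, and $N_3/N_2$ is an elementary abelian
  $2$-group with basis $\Lambda_3$.
\end{lem}
\begin{proof}
  Let $\chi:W\to D/\gen{ad}\cong C_2$ be induced by $\pi$. Then
  $K=N_1\cap\ker\chi$ is normal in $N_2$, and $\Omega(N_1,K)=N_1$. So
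  \eqref{eq:norm} gives the first assertion. The homomorphism
  \[N_3\to C_2\times N_2/N_1,\qquad
    (\alpha,\beta)\sigma^\epsilon\mapsto(\chi(\alpha\beta),\alpha N_1),\]
  has kernel $N_2$. It sends $r$ to the generator of the first factor,
  and $\Delta g$ to $(1,gN_1)$ for $g\in N_2$.
\end{proof}

\subsection{The remaining steps}
\begin{proof}[Proof of Theorem~\ref{thm:Ggfull}]
  The three lemmas prove the assertions on $N_i$ for $i\le3$. Let
  $k\ge2$, and assume them for $i\le2k-1$. Since $k+1\le2k-1$, both
  $N_k/N_{k-1}$ and $N_{k+1}/N_k$ are elementary abelian $2$-groups.
  Two applications of~\eqref{eq:norm} give
  \begin{align*}
    N_{2k}&=\norm\fib{N_{k-1}}{N_k}=\fib{N_k}{N_k},\\
    N_{2k+1}&=\norm\fib{N_k}{N_k}=\fib{N_k}{N_{k+1}}.
  \end{align*}
  Sending $(\alpha,\beta)\sigma^\epsilon$ to $\alpha\beta$,
  respectively to $\alpha$, induces isomorphisms
  \[N_{2k}/N_{2k-1}\cong N_k/N_{k-1},\qquad
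    N_{2k+1}/N_{2k}\cong N_{k+1}/N_k.\]
  Their inverses are induced by $\PROJ$ and $\Delta$. This yields the
  bases $\Lambda_{2k}$ and $\Lambda_{2k+1}$, and completes the
  induction.

  By~\eqref{eq:double}, the union $N_\omega$ contains
  $N_\omega\times N_\omega$. It also contains $\Gg$, hence every
  $v*\Gg$. Since the whole tower lies in $\Gg_*$
  by~\eqref{eq:confined}, we conclude that $N_i=\Gg_*$ for all
  $i\ge\omega$.
\end{proof}

\end{document}
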